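# A Torelli theorem for graphs of Hecke operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a curve over $\mathbb F_q$ with function field $F$, and let $\mathcal G_x$ be the weighted graph of the unramified Hecke operator for $\mathrm{PGL}_2$ at a place $x$. It consists of a finite nucleus with finitely many rays attached. We prove that, with finitely many exceptions among the fields of genus at least $2$, this graph determines $F$. In genus $1$ there are infinitely many exceptions.

If the genus exceeds an absolute constant, then one component of $\mathcal G_x$ determines $F$, for every $q$ and every $x$. If $x$ moreover has small degree, then every isomorphism between Serre's quotients of Bruhat–Tits trees is induced on the cusps by a unique isomorphism of the underlying rings.

An appendix proves the version of the fundamental theorem of projective geometry that we need.

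## Introduction

Let $F$ be a global function field, $x$ a place and $\mathcal O_F^x$ the ring of functions that are regular outside $x$. Serre [Se] described the quotient of the Bruhat–Tits tree $\mathcal T_x$ by the modular group of $\mathcal O_F^x$ as a finite graph with finitely many rays attached. Lorscheid [Lo1] introduced a global version: the graph $\mathcal G_x$ of the Hecke operator $\Phi_x$, whose vertices are the $\mathbb P^1$-bundles on the curve $X$ of $F$. Its *principal component*, the one containing the trivial bundle, is $\mathrm{PGL}_2(\mathcal O_F^x)\backslash\mathcal T_x$, with parallel edges merged and multiplicities kept as weights.

The rays, or cusps, all have the same shape. The arithmetic of $F$ enters through the finite part, the nucleus. It has been computed for rational and elliptic function fields ([Lo1], [Lo2], [Ta]), and the theory has been extended to higher rank and to ramified level ([Al], [KZ]). In this paper we ask how much of $F$ the nucleus remembers. With few exceptions, it remembers the whole field.

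**Theorem A.** *There is a finite set of global function fields such that the following holds for every other global function field $F$ of genus at least $2$. Let $x$ be a place of $F$, and let $x'$ be a place of any global function field $F'$. If the weighted graphs $\mathcal G_x$ and $\mathcal G_{x'}$ are isomorphic, then $F\simeq F'$.*

*If $\deg x$ is odd, it suffices that a component of $\mathcal G_x$ is isomorphic to a component of $\mathcal G_{x'}$. If $\deg x=1$, the isomorphism $F\to F'$ can be chosen to send $x$ to $x'$.*

In large genus we prove more, uniformly in the constant field.

**Theorem B.** *There is an absolute constant $g_0$ with the following property. Let $F$ have genus $g\ge g_0$, and let $\phi$ be an isomorphism from a component of $\mathcal G_x$ to a component of $\mathcal G_{x'}$.*

1. *There is an isomorphism $\theta:F\to F'$ with $2\theta(x)\sim 2x'$.*
2. *If $\deg x\le\sqrt g/100$, then $\theta$ can be chosen with $\theta(x)=x'$.*
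3. *If, in addition, both components are principal, then exactly one ring isomorphism $\mathcal O_F^x\to\mathcal O_{F'}^{x'}$ induces the same bijection of cusps as $\phi$.*

Isomorphisms of fields are not required to fix the constants, since Frobenius twists have the same graph. We do not know whether the exceptional set in Theorem A can be taken empty, and our $g_0$ is very large.

We have not found these questions treated in the literature. The closest results reconstruct the curve from infinite objects. The moduli variety of rank $2$ bundles determines a complex curve ([MN], [NR]), and Hwang and Ramanan [HR] derive such a statement from Hecke curves. Over finite fields, the curve is determined by its absolute Galois group [Uc], by all of its abelian $L$-functions [CdS], and by its position in the abstract group of $\overline{\mathbb F}_q$-points of its Jacobian ([BKT], [Zi]; see also [CDH]). Booher and Voloch [BV] recover it from the unramified $L$-functions over all constant extensions. Here the datum is one finite graph, defined over the ground field alone. The curve need not have rational points, and $q$ may be $2$.

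Several ingredients are borrowed. The description of subbundles by secant spaces is that of [LN] and [Be]. Passing from the residue fields to the function field follows the pattern of [Uc]. The fundamental theorem of projective geometry is a standard tool in reconstruction problems, see [KLOS] and [ST]. The appendix uses the sum-product method of [BKaT] and [To].

The paper is organised as follows. In section 1, we show that the graph counts line subbundles of each type. In section 2, we recover $q$, the genus and the secant spaces of $X$ as sets of vertices. In section 3, we treat a fixed genus and large $q$ by means of a plane model of $X$.

Sections 4 to 7 treat large genus. Section 4 supplies places of small degree, and section 5 recovers the group law on $2\operatorname{Cl}X$. In section 6, we recover the linear structure of residue fields, and we obtain their multiplication as a holonomy along principal divisors. Section 7 assembles $F$ from its residue fields. Section 8 concludes the proofs and gives consequences and counterexamples.

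## 1. Definitions

In this section, we fix notation and show that an isomorphism of graphs preserves the numbers of line subbundles.

**1.1.** Let $X$ be a smooth, projective, geometrically connected curve of genus $g$ over $\mathbb F_q$, of characteristic $p$. Let $K$ be a canonical divisor, $\operatorname{Cl}X$ the divisor class group and $\operatorname{Cl}^0X$ its part of degree $0$. For a divisor $D$, let $\mathcal L_D$ be the associated line bundle, $H^0(D)=\{f\in F\mid \operatorname{div}f+D\ge0\}$ and $l(D)=\dim H^0(D)$. A place $y$ has residue field $\kappa_y$, with $q_y$ elements.

**1.2.** The vertices of $\mathcal G_x$ are the rank $2$ bundles $\mathcal M$ on $X$, up to isomorphism and twists by line bundles. The weight of the edge from $[\mathcal M]$ to $v$ counts those of the $q_x+1$ subsheaves $\mathcal M_1\subset\mathcal M$ with quotient $\kappa_x$ that represent $v$. The Hecke operator is $\Phi_xf(\mathcal M)=\sum_{\mathcal M_1} f(\mathcal M_1)$. An isomorphism of graphs is a bijection of vertices that preserves the weights.

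Put $c_N=[\mathcal O_X\oplus\mathcal L_N]$. We use two facts from [Lo1, sections 3, 4 and 8].

- The components of $\mathcal G_x$ are the fibres of the determinant map to $\operatorname{Cl}X/(2\operatorname{Cl}X+\mathbb Zx)$.
- For every bound, all but finitely many vertices are of the form $c_N$ with $\deg N$ below that bound. For $\deg N\ll0$, the neighbours of $c_N$ are $c_{N-x}$ with weight $1$ and $c_{N+x}$ with weight $q_x$.

**1.3 Definition.** The *type* of an invertible subsheaf $\mathcal L\subset\mathcal M$ is the class of $\det\mathcal M\otimes\mathcal L^{-2}$ in $\operatorname{Cl}X$. We write $r_N([\mathcal M])$ for the number of line subbundles of type $N$.

For $\deg N<\min\{0,2-2g\}$, a bundle with a subbundle of type $N$ splits, and $r_N$ is the characteristic function of $c_N$.

**1.4 Lemma.** $\Phi_xr_N=r_{N+x}+q_x\,r_{N-x}$.

*Proof.* The line subbundles of $\mathcal M_1$ are the intersections $\mathcal L\cap\mathcal M_1$ with the line subbundles $\mathcal L$ of $\mathcal M$. Fix $\mathcal L$. For one $\mathcal M_1$ the intersection is $\mathcal L$, and the type decreases by $x$. For the other $q_x$ it is $\mathcal L(-x)$, and the type increases by $x$. ∎

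**1.5.** From now on, $\phi$ is an isomorphism from a component of $\mathcal G_x$ to a component of $\mathcal G_{x'}$. Objects that belong to $F'$ carry a prime. The types occurring in the first component form a coset $\Theta$ of $2\operatorname{Cl}X+\mathbb Zx$. It is stable under $N\mapsto -N$. Summing the weights at a vertex gives $q_x=q'_{x'}$.

**1.6 Proposition.** *There is a bijection $\Theta\to\Theta'$, also denoted by $\phi$, such that $\phi(c_N)=c_{\phi N}$ for $\deg N\ll0$, and such that for all $N\in\Theta$ and all $v$,*
$$\phi(N+x)=\phi(N)+x',\qquad r_{\phi N}(\phi v)=r_N(v).$$

*Proof.* By 1.2, the equation $\phi(c_N)=c_{\phi N}$ defines $\phi N$ for $\deg N\ll0$, and $\phi(N-x)=\phi(N)-x'$. Extend $\phi$ by this rule. The same construction for $\phi^{-1}$ gives the inverse. The identity for $r_N$ holds for $\deg N\ll0$, and Lemma 1.4 propagates it to all $N$. ∎

## 2. Secant spaces

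In this section, we compute the functions $r_N$ on spaces of extensions. This gives the numerical invariants of $F$ and shows that $\phi$ respects secant spaces.

**2.1.** Put $V_N=\operatorname{Ext}^1(\mathcal L_N,\mathcal O_X)=H^0(K+N)^\vee$. An element $\xi\in V_N$ defines an extension
$$0\to\mathcal O_X\to\mathcal M_\xi\to\mathcal L_N\to0$$
and a vertex $v_\xi$. The subbundle $\mathcal O_X$ has type $N$.

For $D\ge0$, the *secant space* $\langle D\rangle\subset V_N$ is the annihilator of $H^0(K+N-D)$. It has dimension at most $\deg D$, and it is the kernel of the pull-back $V_N\to V_{N-D}$. Thus $\xi\in\langle D\rangle$ if and only if $\mathcal L_{N-D}\to\mathcal L_N$ lifts to $\mathcal M_\xi$. In that case there are $q^{l(D-N)}$ lifts, all of type $2D-N$. Every invertible subsheaf not contained in $\mathcal O_X$ is such a lift, for a unique $D$.

**2.2.** We define three functions on $\operatorname{Cl}X$ by summing over the effective divisors $D$ with $2D\sim C$:
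$$Z(C)=\sum_D1,\qquad \sigma(C)=\sum_D\#\mathcal O_D^\times,\qquad \Lambda(C)=\sum_{D=jy}\deg y .$$
The last sum is restricted to positive multiples of places, and $\#\mathcal O_D^\times=1$ for $D=0$. A subscript $n$ denotes the contribution of the divisors $D$ of degree $n$. The usual identities for the functions of Euler and von Mangoldt give the convolution formulas
$$q^nZ_n=\sum_{i=0}^n\sigma_i*Z_{n-i},\qquad nZ_n=\sum_{i=1}^n\Lambda_i*Z_{n-i}.\tag{1}$$

The invertible subsheaves of $\mathcal M$ are the sheaves $\mathcal L(-D)$, where $\mathcal L$ is a line subbundle and $D\ge0$. Counting those of type $N_1$ by means of 2.1, we obtain
$$\sum_CZ(C)\,r_{N_1-C}(v_\xi)=Z(N_1-N)+\sum_{\substack{2D\sim N_1+N\\ \xi\in\langle D\rangle}}q^{l(D-N)}.\tag{2}$$
Take $\xi=0$ and $\deg N\ll0$, so that $l(D-N)=\deg D-\deg N+1-g$. Convolving with the inverse of $Z$ and using (1), we get
$$r_{N_1}(c_N)=\mathbf 1_{N_1=N}+q^{1-g-\deg N}\sigma(N_1+N).\tag{3}$$

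**2.3 Proposition.** *We have $q=q'$ and $g=g'$. The map $\phi:\Theta\to\Theta'$ preserves degrees and satisfies $\phi(-N)=-\phi(N)$. For all $N_1,N_2\in\Theta$,*
$$Z(N_2-N_1)=Z'(\phi N_2-\phi N_1),\qquad \Lambda(N_2-N_1)=\Lambda'(\phi N_2-\phi N_1).$$

*Proof.* The least positive value of $\sigma$ is $\sigma(0)=1$. Comparing (3) for $F$ and $F'$ as functions of $N_1$ therefore gives
$$q^{1-g-\deg N}=q'^{\,1-g'-\deg\phi N},\qquad \sigma(N_1+N)=\sigma'(\phi N_1+\phi N)$$
for $\deg N\ll0$. Both identities extend to all $N$ by the substitution $(N,N_1)\mapsto(N+x,N_1-x)$.

The first identity shows that $\phi$ respects the ordering by degree. The class $-N$ is the unique $N_1$ of least degree with $\sigma(N_1+N)\neq0$. Hence $\phi(-N)=-\phi(N)$. Multiplying the first identity for $N$ and for $-N$ gives $q^{1-g}=q'^{\,1-g'}$, and so $q^{\deg N}=q'^{\,\deg\phi N}$.

The numbers $q^{\deg(N_1+N)}$ with $\sigma(N_1+N)\ne0$ are powers of $q^2$, and all large powers occur. The same holds for $q'$. Hence $q=q'$ and $g=g'$, and degrees are preserved.

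Attach to a function $a$ on $2\operatorname{Cl}X$ the matrix $(a(N_2-N_1))_{N_1,N_2\in\Theta}$. Convolution becomes matrix multiplication. We have shown that $\phi$ identifies the matrices of $\sigma_n$ and $\sigma_n'$. By (1) and induction on $n$, it does the same for $Z_n$ and for $\Lambda_n$. ∎

**2.4.** We call $\xi\in V_N$ *isolated* if $r_N(v_\xi)=1$ and $r_{N-2x}(v_\xi)=0$. If $\deg N<0$, every $\xi$ is isolated, by 2.1.

A vertex with $r_N(v)=1$ equals $v_\xi$ for a unique $\xi\in V_N/\mathbb F_q^\times$, because an isomorphism must respect the only subbundle of type $N$. Hence the equation $\phi(v_\xi)=v_{\xi'}$ defines a bijection $\xi\mapsto\xi'$ between the isolated elements of $V_N/\mathbb F_q^\times$ and of $V'_{\phi N}/\mathbb F_q^\times$.

**2.5 Proposition.** *Let $\xi\in V_N$ be isolated.*

1. *If $\xi\in\langle D\rangle$, then $\xi'\in\langle D'\rangle$ for some $D'\ge0$ with $2D'\sim\phi(2D-N)+\phi(N)$. In particular, $0'=0$.*
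2. *Let $\bar\xi$ be the image of $\xi$ in $V_{N-x}$. Then $r_{N-x}(v_{\bar\xi})=1$ and $\phi(v_{\bar\xi})=v_{\overline{\xi'}}$.*

*Proof.* For $N_1=2D-N$, the left side of (2) and the first term on its right are preserved by $\phi$. So is the last sum, which proves the first claim.

By Lemma 1.4, $\Phi_xr_{N-x}(v_\xi)=1$. So $v_\xi$ has exactly one neighbour at which $r_{N-x}$ is non-zero, and the value there is $1$. The vertex $v_{\bar\xi}$ is such a neighbour, and this description is preserved by $\phi$. ∎

## 3. Large constant fields

In this section, we fix $g\ge2$ and let $q$ be large. Implied constants depend only on $g$. We find a plane model of $X$ among the vertices and show that $\phi$ is partly a collineation of this plane.

**3.1 Theorem.** *There is a number $q_0(g)$ such that the following holds for $q\ge q_0(g)$. If $\Theta$ contains a class of degree $4-g$, then $F\simeq F'$. If $\deg x=1$, there is an isomorphism that sends $x$ to $x'$.*

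*Proof.* **Step 1: plane models.** Fix a rational point $P_0$ of $X$, with $P_0=x$ if $\deg x=1$, and do the same on $X'$. Call a class $N$ of degree $4-g$ *general* if $l(P_0+Q-N-\epsilon)=0$ for all geometric points $Q$ and all $2$-torsion classes $\epsilon\in\operatorname{Cl}X$.

The other classes lie on at most $2^{2g}$ translates of the image of $X^{g-1}$ in the Jacobian under $(Q,Q_1,\dots,Q_{g-2})\mapsto Q-\sum Q_i$. This image has dimension at most $g-1$ and degree bounded in terms of $g$. So there are $O(q^{g-1})$ such classes, whereas $\Theta$ contains $\gg q^g$ classes of degree $4-g$. We fix $N\in\Theta$ such that both $N$ and $N'=\phi N$ are general.

By Riemann–Roch, $l(K+N+\epsilon-P_0-Q)=1$ for all $Q$. Hence $|K+N+\epsilon|$ is a net without base points, and its fibre through $P_0$ is the reduced point $P_0$. In particular, $P\mapsto\langle P\rangle$ maps $X$ birationally onto a curve $C$ of degree $g+2$ in the plane $\mathbb P(V_N)$. Likewise we obtain $C'\subset\mathbb P(V'_{N'})$.

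A point that is not isolated lies in some $\langle D\rangle$ with $2D\sim2N$ or $2D\sim2N-2x$. Here $\deg D\le2$ and $l(D)=1$; for $g=2$, generality excludes $D\sim K$. So all such points lie on $O(1)$ lines.

**Step 2: a collineation.** For all but $O(q)$ pairs of rational points $P,Q$, the following hold:

- $\ell=\langle P+Q\rangle$ is a line;
- all but $O(1)$ points of $\ell$ are isolated;
- $Z(2P+2Q)\le2^{2g}$.

For the last point, note that at most one class of degree $2$ contains more than one effective divisor.

By Propositions 2.3 and 2.5, $\gg q$ points of $\ell$ are mapped into one line $\ell'=\langle D'\rangle$, where $2D'\sim\phi(2P+2Q-N)+N'$. Each line is spanned by only $O(1)$ divisors of degree $2$. So we can keep $\gg q^2$ pairs for which the lines $\ell$ are distinct and the lines $\ell'$ are distinct.

Proposition A.1 gives a collineation $\gamma$ that agrees with $\xi\mapsto\xi'$ on $\gg q^2$ points and satisfies $\gamma\langle P+Q\rangle=\langle D'\rangle$ for $\gg q^2$ pairs.

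By Proposition 2.3 for $Z_1$, there are rational points $P'$ and $R'$ of $X'$, with $P'$ depending only on $P$, such that
$$\phi(2P-N)+N'=2P',\qquad \phi(2P+2Q-N)-\phi(2P-N)=2R'.$$
Thus $D'\sim P'+R'+\epsilon$ for a $2$-torsion class $\epsilon$. Consequently $\gg q$ points $P$ have the following property: for some $\epsilon$, the point $\xi=\gamma\langle P\rangle$ lies in a space $\langle D'\rangle$ with $D'\sim P'+R'+\epsilon$ for $\gg q$ different $R'$.

**Step 3: such a point $\xi$ lies on $C'$.** Twist the extension $\xi$ on $X'$ to
$$0\to\mathcal L_{P'+\epsilon-N'}\to\mathcal E\to\mathcal L_{P'+\epsilon}\to0 .$$
Then $\deg\mathcal E=g-2$, and $H^0(\mathcal E(R'))\ne0$ for $\gg q$ points $R'$. Since $|K'+N'+\epsilon|$ is a net without base points, $l(P'+\epsilon-N')=0$.

Suppose first that $\mathcal E$ has a non-zero section. Its image in $\mathcal L_{P'+\epsilon}$ is non-zero and vanishes at a rational point $P''$. Then $\xi\in\langle P''\rangle$, so $\xi$ lies on $C'$.

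Otherwise $\mathcal F=\mathcal L_{K'}\otimes\mathcal E^\vee$ has a $g$-dimensional space of sections. By duality, evaluation at each of our points $R'$ has rank at most $1$. As $\deg\mathcal F=3g-2$, the exterior product of any two sections vanishes identically. So all sections lie in one line subbundle, which has degree at least $2g-2$ by the theorems of Riemann–Roch and Clifford. Its type has degree at most $2-g<\deg N'$.

Since $\mathcal F$ is a twist of $\mathcal M_\xi$, paragraph 2.1 shows that $\xi\in\langle D\rangle$ with $2\deg D\le(2-g)+(4-g)\le2$. Again $\xi$ lies on $C'$.

**Step 4: conclusion.** The geometrically irreducible curves $\gamma(C)$ and $C'$ have $\gg q$ points in common, so they coincide by Bézout's theorem. Since $\gamma$ is semilinear, it induces an isomorphism $F\to F'$.

Let $\deg x=1$. At least two lines through $\langle x\rangle$ each contain two further points at which $\gamma$ agrees with $\xi\mapsto\xi'$. Two such points have proportional images in $V_{N-x}$. By Proposition 2.5 (2), their images under $\gamma$ are collinear with $\langle x'\rangle$. Hence $\gamma\langle x\rangle=\langle x'\rangle$. The only point of $X'$ above $\langle x'\rangle$ is $x'$, so $x$ is sent to $x'$. ∎

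## 4. Places of small degree

In sections 4 to 7, the genus exceeds a sufficiently large absolute constant, $q$ is arbitrary, and implied constants are absolute. In this section, we show that most places of small degree are determined by their doubled class.

**4.1.** Put
$$n_0=\lceil100\log_2g\rceil,\qquad k=2n_0,\qquad s=\lfloor\sqrt g/100\rfloor,\qquad B=20s .$$
For $n_0\le n\le g$, a set of places of degree $n$ is *large* if it omits at most $q^{2n/3}$ of them. Note that $q^n\ge g^{100}$ and $n\ge100$. So omitting $O(g^4q^{n/2})$ places leaves a large set.

Let $\operatorname{Cl}_yX$ be the ray class group modulo a place $y$. It is the group of divisors prime to $y$, modulo the divisors of functions $f$ with $f(y)=1$.

**4.2 Lemma.** *Let $\mathcal Y$ be a large set of places of degree $n$.*

1. *We have $\#\mathcal Y\ge q^n/2n$. Let $\chi$ be a unitary character of $\operatorname{Cl}X$, or of $\operatorname{Cl}_yX$ with $n\neq\deg y\le g$, that is non-trivial in degree $0$. Then the mean of $\chi$ over $\mathcal Y$ has absolute value at most $q^{-n/4}$.*
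2. *Every class of degree $gn$ is a sum of $g$ elements of $\mathcal Y$. Two large sets of coprime degrees generate $\operatorname{Cl}X$.*

*Proof.* By Weil's Riemann hypothesis for $L$-functions of ray class characters [Ro, chapter 9], there are $q^n/n+O(gq^{n/2})$ places of degree $n$, and the sum of $\chi$ over them is $O(gq^{n/2})$. So the mean over $\mathcal Y$ is at most $4nq^{-n/3}\le q^{-n/4}$.

By Fourier inversion, the number of representations of a class of degree $gn$ is at least a positive multiple of $1-\#\operatorname{Cl}^0X\cdot q^{-gn/4}$. This is positive, since $\#\operatorname{Cl}^0X\le(1+\sqrt q)^{2g}\le q^{3g}$. The last claim follows. ∎

**4.3 Lemma.** *Let $F_0$ be the field generated by $\mathbb F_q$ and all functions of degree at most $B$. If $F_0\ne\mathbb F_q$, then $F/F_0$ is separable and $2\le[F:F_0]\le B$.*

*Proof.* A non-constant function of least degree lies in $F_0$ and is not a $p$-th power. This gives separability and the upper bound.

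Write $F_0$ as the top of a strict chain $F_1=\mathbb F_q(u_1)$, $F_{i+1}=F_i(u_{i+1})$, with $\deg u_i\le B$. Let $m_i=[F:F_i]$, and let $g_i$ be the genus of $F_i$. Castelnuovo's inequality [St, Theorem 3.11.3] bounds the genus of a compositum by $a_1\gamma_1+a_2\gamma_2+(a_1-1)(a_2-1)$, where the two subfields have indices $a_j$ and genera $\gamma_j$. Applied to $F_i$ and $\mathbb F_q(u_{i+1})$, it gives
$$m_{i+1}g_{i+1}\le m_ig_i+B\,m_i/m_{i+1}.$$
The integers $m_i/m_{i+1}$ are at least $2$, so their sum is at most their product, which is at most $B$. Hence $F_0$ has genus at most $B^2<g$, and $F_0\neq F$. ∎

**4.4 Definition.** A place is *ordinary* if it is unramified and of residue degree $1$ over $F_0$. If $F_0=\mathbb F_q$, all places are ordinary. An effective divisor $D$ is *rigid* if $Z(2D)=1$.

If $F_0\ne\mathbb F_q$, the fibre over $F_0$ through an ordinary place $y$ contains another place. The degree of that place is a multiple of $\deg y$.

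**4.5 Lemma.** *The ordinary places of degree $n$ form a large set for $n_0\le n\le g$. An effective divisor of degree at most $10s$ is rigid if its support consists of ordinary places of pairwise different degrees.*

*Proof.* At most $2g+2B$ places ramify over $F_0$. A place of degree $n$ with residue degree greater than $1$ lies above one of the $O(gq^{n/2})$ places of $F_0$ of degree at most $n/2$. This proves the first claim.

If $2D-2D_1=\operatorname{div}f\ne0$ with $D_1\ge0$, then $f\in F_0$. So the support of $D$ contains a whole fibre. This fibre contains two ordinary places, and they have the same degree. ∎

## 5. The class group

In this section, we show that $\phi$ is affine on cosets of $2\operatorname{Cl}X$. Fix one such coset $\Theta_0\subset\Theta$. It is stable under $N\mapsto-N$.

**5.1 Proposition.** *There is a degree preserving isomorphism $\lambda:2\operatorname{Cl}X\to2\operatorname{Cl}X'$ with*
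$$\phi(N+C)=\phi(N)+\lambda(C)\qquad(N\in\Theta_0,\ C\in2\operatorname{Cl}X).$$
*It satisfies $Z'\circ\lambda=Z$, $\Lambda'\circ\lambda=\Lambda$ and $\lambda(2x)=2x'$.*

*Proof.* Let $S_n$ be the support of $\Lambda_n$. Take $n\in\{n_0,n_0+1\}$ and $e\in\{n_0+2,n_0+3\}$, so that $n\nmid e$. Let $a=2y$ for an ordinary place $y$ of degree $n$, and let $b\in S_e$.

We claim that $a+b$ has only one representation in $S_n+S_e$. Otherwise there is a function $f$ with $\operatorname{div}f=2(y+Q-P_1-Q_1)$, where $P_1\ne y$, $Q$ and $Q_1$ are multiples of places and have degrees $n$, $e$ and $e$. Then $f(y)=0$ and $f\in F_0$. Another place in the fibre of $y$ is also a zero of $f$, so it is the place in $Q$. This forces $n\mid e$, a contradiction.

Thus $N+b$ is the only class $N_1$ with $N_1-N\in S_e$ and $N+a+b-N_1\in S_n$. By Proposition 2.3, the class $\phi(N)+\phi(N+a+b)-\phi(N+a)$ satisfies the corresponding conditions on $X'$. So it equals $\phi(N+b)$.

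This means that $N\mapsto\phi(N+a)-\phi(N)$ is invariant under translation by $b$. The elements $b$ generate $2\operatorname{Cl}X$ by Lemma 4.2, so this function is constant on $\Theta_0$. The elements $a$ also generate $2\operatorname{Cl}X$, and we obtain an injective homomorphism $\lambda$. Its image contains every $S'_n$, so it is surjective. The remaining claims follow from Propositions 1.6 and 2.3. ∎

**5.2.** For a rigid divisor $D$, let $D'$ be the unique effective divisor with $2D'\sim\lambda(2D)$. The map $D\mapsto D'$ is injective. If $D_1+D_2$ is rigid, then so are $D_1$ and $D_2$, and $(D_1+D_2)'=D_1'+D_2'$. If $y$ is a rigid place, then $\Lambda'(2y')=\deg y=\deg y'$, so $y'$ is a place. If $x$ is rigid, the two meanings of $x'$ agree.

A divisor is *admissible* if it is of the form $D_0$ or $D_0+2x$ with $D_0$ rigid. We put $(D_0+2x)'=D_0'+2x'$.

**5.3 Corollary.** *Let $N\in\Theta_0$ have negative degree, and let $D$ be admissible. Then the bijection $\mathbb P(V_N)\to\mathbb P(V'_{\phi N})$ of 2.4 maps $\langle D\rangle$ onto $\langle D'\rangle$.*

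*Proof.* We have $\phi(2D-N)+\phi(N)=\lambda(2D)$. For rigid $D$, the claim follows from Proposition 2.5 (1), applied to $\phi$ and to $\phi^{-1}$. The space $\langle D_0+2x\rangle$ is the inverse image of $\langle D_0\rangle\subset V_{N-2x}$, so the other case follows from Proposition 2.5 (2). ∎

## 6. Residue fields

In this section, we show that $\phi$ is linear on the secant spaces of most places of a suitable degree. We then transport the linear maps around principal divisors.

**6.1.** Fix a prime number $d$ with $10k^2\le d\le40k^2$. Put $e_0=2d(k+3)$, so that $e_0\le s$. For a place $y$ of degree $d$ and a divisor $L$ prime to $y$, let
$$W(L)=\{f(y)\mid f\in H^0(L)\}\subset\kappa_y .$$
We have $W(L+\operatorname{div}f)=f(y)^{-1}W(L)$. So $W(L)$ depends only on the class of $L$ in $\operatorname{Cl}_yX$.

The kernel of $\operatorname{Cl}_yX\to\operatorname{Cl}X$ is $\kappa_y^\times/\mathbb F_q^\times$. It has odd order because $d$ is odd. Hence the ray classes of a given degree above $K+\Theta_0$, if there are any, form one coset of $2\operatorname{Cl}^0_yX$.

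Let $W\subset\kappa_y$ be an $\mathbb F_q$-subspace and $e_0\le e\le3s$. A divisor $M$ prime to $y$ is *$(W,e)$-good* if for each $a\in\kappa_y^\times$ there is an ordinary place $w$ of degree $e$ with $W(M-2w)=aW$. This depends only on the class of $M$ in $\operatorname{Cl}X$.

**6.2 Proposition.** *There is an integer $m\in[0,g+k]$, the degree of a class in $K+\Theta_0$, with the following property. For all but $4g$ places $y$ of degree $d$, there is a subspace $W\subset\kappa_y$ with $1\le\dim W\le k$ such that, for each $e\in[e_0,3s]$, all but a proportion $q^{-d}$ of the classes of degree $m+2e$ in $K+\Theta_0$ are $(W,e)$-good.*

*Proof.* Choose a place $z_0$ of degree $n_0$. Each orbit of translation by $2z_0$ on $K+\Theta_0$ has a first effective class $L$. It satisfies $1\le l(L)\le k$ and $0\le\deg L\le g+k$. Classes of equal degree lie in different orbits. So in some degree $m$, a proportion at least $1/2g$ of the classes satisfies $1\le l(L)\le k$.

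Each of these classes has at most $2g$ base places. So at most $4g$ places $y$ are base places of more than half of them. Fix any other $y$ of degree $d$.

There are at most $q^{dk}$ subspaces of $\kappa_y$ of dimension at most $k$. Hence there is one, $W\neq0$, such that $W(L)=W$ on a set $A$ of density $\alpha\ge q^{-dk}/4g$ among the ray classes of degree $m$ above $K+\Theta_0$.

For a ray class $M$ of degree $m+2e$ above $K+\Theta_0$, let $u(M)$ be the mean of $\mathbf 1_A(M-2w)$ over the ordinary places $w$ of degree $e$. The mean of $u$ is $\alpha$. Extend a non-trivial character of $2\operatorname{Cl}_y^0X$ to a unitary character $\chi$ of $\operatorname{Cl}_yX$. Then $\chi^2$ is non-trivial in degree $0$. By Lemma 4.2 and Parseval's identity, the variance of $u$ is at most $\alpha q^{-e/2}$. So $u$ vanishes on a proportion at most $q^{-e/2}/\alpha$ of the ray classes.

A class in $\operatorname{Cl}X$ is good if $u$ is positive on all of its lifts, and it has fewer than $q^d$ lifts. The proportion of the remaining classes is therefore at most $4g\,q^{d+dk-e/2}\le q^{-d}$. ∎

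**6.3 Lemma.** *Let $\kappa=\mathbb F_{q^d}$, and let $W\subset\kappa$ be a subspace with $1\le\dim W\le k$.*

1. *Every one-dimensional subspace of $\kappa$ is an intersection of subspaces $aW$.*
2. *Let $\beta$ be a bijection from $\mathbb P(\kappa^\vee)$ to a projective space over $\mathbb F_q$ that maps every $\mathbb P((aW)^\perp)$ onto a subspace. Then $\beta$ is a collineation.*

*Proof.* The set $\{c\mid cW\subset W\}=\bigcap_{0\ne w\in W}w^{-1}W$ is a proper subfield of $\kappa$. As $d$ is prime, it equals $\mathbb F_q$. This proves (1).

Identify $\kappa^\vee$ with $\kappa$ by the trace form. For a subspace $U$, write $UW$ for the span of all products. The intersection of all $(aW)^\perp$ that contain $U$ is
$$\bar U=\{\xi\mid\xi W\subset UW\}.$$
If $\dim U=2$ and $\bar U=U$, then $\beta(\mathbb PU)$ is a subspace with $q+1$ points, that is, a line.

Let $\mathcal B$ be the set of $b\notin\mathbb F_q$ for which $U=\mathbb F_q+\mathbb F_qb$ differs from $\bar U$. For such a $b$, take $\xi\in\bar U\setminus U$, and let $\mathbf w$ be a column vector formed by a basis of $W$. Then
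$$\xi\mathbf w=A_0\mathbf w+bA_1\mathbf w$$
with matrices $A_0,A_1$ over $\mathbb F_q$. If $A_1\mathbf w=c\mathbf w$ with $c\in\kappa$, then $c$ and $\xi-bc$ stabilise $W$. They lie in $\mathbb F_q$, and so $\xi\in U$, a contradiction. Hence $\mathbf w$ and $A_1\mathbf w$ are linearly independent over $\kappa$, and $(A_0,A_1)$ determines $b$. Therefore $\#\mathcal B\le q^{2k^2}$. The line spanned by $u$ and $ub$ is mapped onto a line whenever $b\notin\mathcal B$.

Now let $\ell=\mathbb PU$ be any line. Since $q^2+q^{4+2k^2}<q^d$, there is an $\eta\notin U$ with $(\eta+u_1)/u_2\notin\mathcal B$ for all $u_1,u_2\in U$, $u_2\ne0$. In the plane $\Pi$ spanned by $\ell$ and $\eta$, all lines other than $\ell$ are mapped onto lines.

Choose two lines of $\Pi$ through $\eta$. Every further point of $\Pi$ lies on a line that avoids $\eta$ and differs from $\ell$. So $\beta(\Pi)$ lies in the plane spanned by the images of the two lines, and equals it by counting. All lines of this plane but one are images of lines other than $\ell$, and each of those meets $\beta(\ell)$ only once. Hence $\beta(\ell)$ is the remaining line. ∎

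**6.4.** Call a place $y\ne x$ of degree $d$ *usable* if it is ordinary and satisfies Proposition 6.2. Usable places are rigid and form a large set. Fix such a $y$ and its subspace $W$. We call a divisor $M$ *good* if its class lies in $K+\Theta_0$, has degree $m+2e$ with $e\in[e_0,3s]$, and is $(W,e)$-good. Then $\deg(M-K)<0$.

Let $\mathcal S$ consist of the ordinary places of degree $n_0$ or $n_0+1$, together with $x$ if $\deg x\le s$. By Lemma 4.5, the divisors $2w$ and $2w+2z$ are admissible for $z\in\mathcal S$ and ordinary $w$ of degree in $[e_0,3s]$.

**6.5 Proposition.** *Let $M$ be good, and let $M'$ be a divisor prime to $y'$ in the class $K'+\phi(M-K)$. There is a semilinear isomorphism $\psi_{M,M'}:\kappa_y\to\kappa_{y'}$ of $\mathbb F_q$-vector spaces with*
$$\psi_{M,M'}(W(M-D))=W'(M'-D')\tag{4}$$
*for all admissible $D$ prime to $y$. It is unique up to a factor in $\mathbb F_q^\times$. Up to such factors, the following hold.*

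1. *If $z\in\mathcal S$ and $M+2z$ is good, then $\psi_{M+2z,\,M'+2z'}=\psi_{M,M'}$.*
2. *If $f$ and $f'$ are units at $y$ and $y'$, then $\psi_{M+\operatorname{div}f,\,M'+\operatorname{div}f'}(a)=f'(y')^{-1}\psi_{M,M'}(f(y)a)$.*

*Proof.* The subspaces $aW$ span $\kappa_y$, so evaluation $H^0(M)\to\kappa_y$ is surjective. It identifies $\langle y\rangle\subset V_{M-K}$ with $\kappa_y^\vee$, and $\langle y\rangle\cap\langle D\rangle$ with $W(M-D)^\perp$.

By Corollary 5.3, $\langle y'\rangle$ has as many points as $\langle y\rangle$. So the same description holds on $X'$. We obtain a bijection $\mathbb P(\kappa_y^\vee)\to\mathbb P(\kappa_{y'}^\vee)$ that sends $W(M-D)^\perp$ onto $W'(M'-D')^\perp$.

By Lemma 6.3 (2), this bijection is a collineation. By the fundamental theorem of projective geometry, it comes from a semilinear map, and $\psi_{M,M'}$ is the contragredient of that map. By Lemma 6.3 (1), the images of the spaces $aW$ determine $\psi_{M,M'}$ up to a scalar.

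For (1), write $aW=W(M-2w)=W((M+2z)-(2w+2z))$. By (4), both maps send this space to $W'(M'-2w')$. For (2), the right side satisfies (4). ∎

**6.6.** Call $u\in F^\times$ *short* if $\operatorname{div}u=\sum_{i=1}^t\pm z_i$ with $z_i\in\mathcal S$ and $t\le4g$; repetitions are allowed. By Proposition 5.1, $2\sum\pm z_i'$ is the divisor of a function $f'\in F'$. Put
$$\hat u=u^{2(q-1)},\qquad \hat u'=f'^{\,q-1}.$$
These functions depend only on $\operatorname{div}u$. They have the same degree, which is at most $qg^2$.

**6.7 Proposition.** *Let $u_1,u_2,u_3$ be short, let $y$ be usable, and let $P\in\mathbb F_p[T_1,T_2,T_3]$. Then $P(\hat u_1,\hat u_2,\hat u_3)$ vanishes at $y$ if and only if $P(\hat u'_1,\hat u'_2,\hat u'_3)$ vanishes at $y'$.*

*Proof.* Order the terms of each $\operatorname{div}u_i$ so that all partial sums $D_j$ have degree in $[0,2s]$. To do so, add a positive term whenever one remains and the current degree is below $s$, and add a negative term otherwise.

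We have $e_0+2s\le3s$ and $(12g+1)q^{-d}<1$. So Proposition 6.2 gives a divisor $M$ of degree $m+2e_0$ such that all $M+2D_j$ are good, for all three functions.

Fix $M'$ and put $\psi=\psi_{M,M'}$. For each $u=u_i$, apply Proposition 6.5 (1) at every step from $M$ to $M+\operatorname{div}u^2$, and then apply Proposition 6.5 (2). This gives
$$\psi(u(y)^2a)=c\,f'(y')\,\psi(a)\qquad(a\in\kappa_y)$$
for a constant $c\in\mathbb F_q^\times$. Iterating $q-1$ times removes the constant:
$$\psi(\hat u_i(y)a)=\hat u_i'(y')\psi(a).$$
Since $\psi$ is an additive bijection, the claim follows. ∎

## 7. The function field

In this section, we choose short functions that generate $F$ and show that their relations carry over to $F'$.

**7.1 Lemma.** *There are non-constant short functions $u_1,u_2$ such that $\mathbb F_p(\hat u_1,\hat u_2)$ equals $F$ if $p$ is odd, and equals the subfield $F^2$ of squares if $p=2$.*

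*Proof.* Let $z$ be an ordinary place of degree $n_0$. Let $\mathcal Y$ be a large set of ordinary places of degree $n_0$ that does not contain $z$. By Lemma 4.2 (2), there is a short function with divisor
$$z+y_1+\dots+y_g-(g+1)y_0,\qquad y_i\in\mathcal Y.\tag{5}$$
Let $u_1$ be such a function. Put $t_i=u_i^{2(q-1)}$ if $p$ is odd, and $t_i=u_i^{q-1}$ if $p=2$. Then $t_1$ has a zero of order prime to $p$, so $F/\mathbb F_p(t_1)$ is separable. Its degree is at most $q^2g^2$.

Choose an ordinary place $z_2$ of degree $n_0$ that is not a zero or pole of $t_1$ and is unramified of residue degree $1$ over $\mathbb F_p(t_1)$. This excludes only $O(qg^2q^{n_0/2})$ places, because the proper subfields of $\mathbb F_{q^{n_0}}$ have $O(q^{n_0/2})$ elements in total.

Construct $u_2$ by (5), with $z=z_2$ and with $\mathcal Y$ disjoint from the fibre through $z_2$ over $\mathbb F_p(t_1)$. Then $z_2$ is the only zero of $t_2$ in this fibre. So it is the only place of $F$ above its restriction to $\mathbb F_p(t_1,t_2)$. It is unramified of residue degree $1$, and hence $F=\mathbb F_p(t_1,t_2)$. ∎

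**7.2 Theorem.** *There is a unique isomorphism $\theta:F\to F'$ that induces $\lambda$ on $2\operatorname{Cl}X$. If $\deg x\le s$, then $\theta(x)=x'$.*

*Proof.* **Existence.** Take $u_1,u_2$ from Lemma 7.1; they do not depend on $d$. Let $P\in\mathbb F_p[T_1,T_2]$ be the irreducible relation between $\hat u_1$ and $\hat u_2$. Its degree in each variable is at most $\Delta=q^2g^2$.

By Proposition 6.7, the function $P(\hat u_1',\hat u_2')$ vanishes at $y'$ for every usable $y$. It has at most $2\Delta^2$ poles, while there are at least $q^d/2d>2\Delta^2$ usable places. So it is zero. As $\hat u_1'$ is not constant, we obtain an embedding
$$\theta:\mathbb F_p(\hat u_1,\hat u_2)\to F',\qquad \hat u_i\mapsto\hat u_i'.$$

We have $[F:\mathbb F_p(\hat u_1)]=[F':\mathbb F_p(\hat u_1')]$. For odd $p$, it follows that $\theta$ is an isomorphism $F\to F'$. For $p=2$, the image $\theta(F^2)$ has index $2$ in $F'$, with the same constant field and the same genus. By the Hurwitz formula, this extension is inseparable. So $\theta(F^2)=F'^2$, and $\theta$ extends to an isomorphism $F\to F'$.

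**Action on places.** For usable $y$, Proposition 6.7 shows that $\theta(y)$ and $y'$ have the same centre on the plane curve $P=0$ over $\mathbb F_p$. A non-zero partial derivative of $P$ vanishes at only $O(\Delta^2)$ places. Away from these, the centre is a regular point. There is then only one place above it, and its residue field is generated by the two coordinates.

Hence $\theta(y)=y'$ for a large set of places of degree $d$. The interval in 6.1 contains two primes $d$, by Bertrand's postulate. The two resulting large sets generate $\operatorname{Cl}X$, so $\theta$ induces $\lambda$.

**Uniqueness.** An isomorphism that induces $\lambda$ sends every rigid place $z$ to $z'$. It therefore sends $\hat u_i$ to a $(q-1)$-th power with the same divisor as $\hat u_i'$, that is, to $\hat u_i'$. This determines it.

**The place $x$.** Let $\deg x\le s$. Choose ordinary places $z$ and $\tilde z$ of degrees $n_0$ and $n_0+1$. The divisor $x+(\deg x)(z-\tilde z)+gz$ has degree $gn_0$. By Lemma 4.2 (2), there is a short function $u_3$ with $\operatorname{div}u_3=x+\sum\pm z_i$ and all $z_i$ rigid.

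For $y$ in the large set above, $\hat u_3(y)$ is a polynomial over $\mathbb F_p$ in $\hat u_1(y)$ and $\hat u_2(y)$. By Proposition 6.7, $\theta(\hat u_3)-\hat u_3'$ vanishes at $y'$. So $\theta(\hat u_3)=\hat u_3'$. Comparing divisors and using $\theta(z_i)=z_i'$, we get $\theta(x)=x'$. ∎

## 8. Consequences and examples

In this section, we deduce the theorems of the introduction, restate them for nuclei and trees, and show that genus $1$ has to be excluded.

**8.1. Proof of Theorem B.** Parts (1) and (2) follow from Theorem 7.2 and $\lambda(2x)=2x'$.

For (3), take $\Theta_0=2\operatorname{Cl}X$. By 2.1, a bundle with two different subbundles whose types have degree $0$ is a twist of $\mathcal O_X\oplus\mathcal L_N$ with $\deg N=0$. If $N\ne0$, it has only two such subbundles, whereas the trivial bundle has $q+1$. So $0$ is the only class of degree $0$ for which $r_N$ takes a value at least $3$. Hence $\phi(0)=0$.

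It follows that $\phi$ and $\theta$ agree on $\Theta=2\operatorname{Cl}X+\mathbb Zx$, and so on the cusps. Conversely, a ring isomorphism that agrees with $\phi$ on the cusps agrees with it on $\Theta$, since both preserve degrees. It induces $\lambda$ and therefore equals $\theta$. ∎

**8.2. Proof of Theorem A.** Up to isomorphism, there are finitely many function fields with $2\le g<g_0$ and $q<q_0(g)$. We take these as the exceptions and assume $g_0\ge10^4$.

For $g\ge g_0$, apply Theorem B. Otherwise apply Theorem 3.1 to a component in which types of degree $4-g$ occur. Such a component exists, and every component qualifies if $\deg x$ is odd. ∎

**8.3 Corollary.** *Let $F$ be as in Theorem A.*

1. *The finite weighted graph $\mathcal N_x$, the nucleus of $\mathcal G_x$, determines $F$.*
2. *Let $\deg x=1$. Then $\mathcal O_F^x\simeq\mathcal O_{F'}^{x'}$ if and only if some isomorphism of trees $\mathcal T_x\to\mathcal T_{x'}$ maps the vertex orbits of $\mathrm{PGL}_2(\mathcal O_F^x)$ onto those of $\mathrm{PGL}_2(\mathcal O_{F'}^{x'})$.*

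*Proof.* By [Lo1, section 8], the largest sum of weights at a vertex of $\mathcal N_x$ is $q_x+1$. The graph $\mathcal G_x$ is obtained by attaching a cusp to each vertex with a smaller sum. This gives (1).

In (2), the weights count the neighbours of a vertex in each orbit. So such an isomorphism of trees identifies the principal components, and Theorem A applies. The converse is clear. ∎

**8.4 Example (genus one).** Let $X$ be an elliptic curve with an odd number $h$ of rational points, and let $\deg x=1$. The list of edges in [Lo2, section 3] shows that $\mathcal G_x$ depends only on $q$ and $h$. By Deuring's theorem, the number of elliptic curves over $\mathbb F_p$ with $p$ points is the Kronecker class number of discriminant $1-4p$, which tends to infinity. So arbitrarily many non-isomorphic fields of genus $1$ can share one graph.

In genus $0$, the graph determines $F$ by Proposition 2.3.

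**8.5 Remark.** For a place of large degree, Theorem B recovers only the class of $2x$. This determines $x$ if $l(2x)=1$. Whether $\mathcal G_x$ determines $x$ in general is left open.

## Appendix A. Collineations

This appendix proves the statement used in section 3. The proof is the sum-product argument of [BKaT] and [To], carried out in the ring $\mathbb F_q\times\mathbb F_q$, and we claim no originality for the method. For versions concerning almost all lines, see [KLOS].

**A.1 Proposition.** *For every $\varepsilon>0$ there is a $\delta>0$ such that the following holds for all large $q$. Let $\xi\mapsto\xi'$ be an injection from a set of points of $\mathbb P^2(\mathbb F_q)$ to the points of $\mathbb P^2(\mathbb F_q)$, and let $\ell\mapsto\ell'$ be such an injection for lines. Call a flag $\xi\in\ell$ preserved if $\xi'\in\ell'$. If at least $\varepsilon q^3$ flags are preserved, then there is a collineation $\gamma$ with $\gamma(\xi)=\xi'$ and $\gamma(\ell)=\ell'$ for at least $\delta q^3$ preserved flags.*

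**A.2.** Implied constants depend only on $\varepsilon$. For subsets of an abelian group, write $Y\approx Y_1$ if $\#Y,\#Y_1\gg q$ and $\#(Y+Y_1)\ll q$. We use the following facts from [TV, chapters 2 and 6], each a bounded number of times.

- *Ruzsa's inequalities.* The relation $\approx$ is transitive, is insensitive to signs, and passes to subsets with $\gg q$ elements. If $Y\approx Y$ and $\#(Y+Y_1)\ll q$, then $Y_1$ is covered by $O(1)$ translates of $Y-Y$. Bounded iterated sums and differences of such a $Y$ have $O(q)$ elements.
- *The Balog–Szemerédi–Gowers theorem.* Suppose that $\#Y,\#Y_1\le q$ and that the sums of $\gg q^2$ pairs in $Y\times Y_1$ take at most $q$ values. Then $Y$ and $Y_1$ have subsets that are related by $\approx$.

*Proof of Proposition A.1.* **Step 1: coordinates.** The bipartite graph of preserved flags has a non-empty subgraph of minimal degree $\gg q$. Fix a line $\ell_\infty$ in it. There are $\gg q^3$ non-backtracking paths $(\ell_\infty,t,\ell,\xi)$, and each is determined by $(t,\xi)$.

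By Hölder's inequality, there are points $t_1\ne t_2$ of $\ell_\infty$ and $\gg q^3$ pairs $(t,\xi)$ with $t\neq t_1,t_2$ such that $(t_1,\xi)$, $(t_2,\xi)$ and $(t,\xi)$ all come from paths.

Choose affine coordinates $(a,b)$ off $\ell_\infty$ in which the lines through $t_1$, $t_2$ and $t$ are the level sets of $a$, $b$ and $a+tb$. Here we identify $t$ with an element of $\mathbb F_q^\times$. Do the same in the target. On our $\gg q^3$ triples $(a,b,t)$, the values $a'$, $b'$ and $t'$ are injective functions of $a$, $b$ and $t$, respectively. Moreover, $a'+t'b'$ depends only on $t$ and $a+tb$.

In $R=\mathbb F_q\times\mathbb F_q$, let $A$, $B$ and $T$ be the sets of pairs $(a,a')$, $(b,b')$ and $(t,t')$. The elements of $T$ are units, and so are all non-zero differences within each of the three sets. For $\gg q$ elements $\tau\in T$, our triples give a set $G_\tau\subset A\times B$ of $\gg q^2$ pairs $(\alpha,\beta)$. The sums $\alpha+\tau\beta$ of these pairs form a set $C_\tau$ with at most $q$ elements. After discarding some pairs, every $\alpha$ that occurs in $G_\tau$ has $\gg q$ partners.

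**Step 2: a field automorphism.** By A.2, there are sets $A_\tau$ and $B_\tau$ of elements occurring in $G_\tau$ with $A_\tau\approx\tau B_\tau$. By the Cauchy–Schwarz inequality, there are an element $\tau_0$ and a set $T_0$ of $\gg q$ elements $\tau$ such that $A_\tau\cap A_{\tau_0}$ and $B_\tau\cap B_{\tau_0}$ have $\gg q$ elements. Put $A_0=A_{\tau_0}$. For $\tau\in T_0$ we get
$$A_0\approx A_\tau\approx\tau B_\tau\approx\tau B_{\tau_0}\approx\tau\tau_0^{-1}A_0 .$$

Call $\rho\in R$ *bounded* if $\#(A_0+\rho A_0)\ll q$. By A.2, sums, differences and products of bounded elements are bounded, and so are inverses of bounded units. An element $(0,c)$ with $c\ne0$ is not bounded, since $\#(A_0+(0,c)A_0)=(\#A_0)^2$.

The set $\tau_0^{-1}T_0$ has more than $\sqrt q$ elements. By the pigeonhole principle, every $c\in\mathbb F_q$ is the first coordinate of some $(\rho_1-\rho_2)/(\rho_3-\rho_4)$ with $\rho_i\in\tau_0^{-1}T_0$. So there is a bounded element $(c,\nu(c))$, with a uniform implied constant.

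Since no non-zero element with first coordinate $0$ is bounded, $\nu$ is additive and multiplicative, and $\nu(1)=1$. For the same reason, its graph $\Sigma$ contains $\tau_0^{-1}T_0$. Thus $\nu$ is an automorphism of $\mathbb F_q$.

**Step 3: the collineation.** For each $\rho\in\Sigma\setminus\{0\}$, the equation $\alpha_1-\alpha_2=\rho(\alpha_3-\alpha_4)$ has $\gg q^3$ solutions in $A_0$, by the Cauchy–Schwarz inequality. Summing over $\rho$, we find a unit $u=\alpha_3-\alpha_4$ such that a coset of $H=\Sigma u$ contains $\gg q$ elements of $A_0$. Hence $A_\tau\approx H$ for all $\tau\in T_0$.

So $A_\tau$ meets only $O(1)$ cosets of $H$, and $\gg q^2$ pairs of $G_\tau$ have $\alpha$ in a single coset. We keep only those $\beta$ that have $\gg q$ partners in this coset. For each remaining pair, the coset $\alpha+\tau\beta+H$ contains $\gg q$ elements of $C_\tau$. This confines $\beta$ to $O(1)$ cosets of $\tau^{-1}H=\tau_0^{-1}H$.

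Thus $\gg q^2$ pairs of $G_\tau$ lie in the product of a coset of $H$ and a coset of $\tau_0^{-1}H$. These cosets contain $\gg q$ elements of $A$ and $B$, respectively, so there are only $O(1)$ choices for them. One choice serves for $\gg q$ values of $\tau$. Therefore $\gg q^3$ of our triples satisfy
$$a'=c_1\nu(a)+c_2,\qquad b'=c_3\nu(b)+c_4,\qquad t'=c_1c_3^{-1}\nu(t)$$
with constants $c_i$ and $c_1c_3\ne0$. The collineation $\gamma(a,b)=(c_1\nu(a)+c_2,\ c_3\nu(b)+c_4)$ has the required property. ∎
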